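\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\restr}{\restriction}
\newcommand{\arr}{\longrightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\setm}{\setminus}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\title{Regressive Kurepa-trees and self-covering sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of K\"onig and Yoshinobu that
  {\rm MM} rules out $\omega_1$-regressive weak
  $\lambda$-Kurepa-trees. A single application of {\rm MM} handles any
  regular $\lambda\geq\omega_2$. Neither oscillating branches nor a
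  reduction to height $\omega_2$ are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be regular and uncountable. A {\em weak
$\lambda$-Kurepa-tree} is a tree of height and size $\lambda$ with at
least $\lambda^+$ cofinal branches. Such a tree $T$ is {\em
$\omega_1$-regressive} if each level $T_\delta$ with
${\rm cf}(\delta)=\omega$ carries a map
$f_\delta:T_\delta\arr T_{<\delta}$ with $f_\delta(x)<_Tx$ such that,
for $x\neq y$, at least one of $f_\delta(x)$, $f_\delta(y)$ is not a
common predecessor of $x$ and $y$. Our subject is the main theorem of
K\"onig and Yoshinobu \cite[Theorem 13]{KY}:

\setcounter{thm}{4}
\begin{thm}
  Assume {\rm MM} and let $\lambda$ be any regular uncountable
  cardinal. Then no weak $\lambda$-Kurepa-tree is
  $\omega_1$-regressive.
\end{thm}
\setcounter{thm}{0}

Trees of this kind can be added by $\lambda$-closed forcing
\cite[Theorem 5]{KY}, so no amount of closure guarantees that a
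forcing preserves {\rm MM}. In contrast, {\rm MM} survives
$\omega_2$-directed-closed forcing \cite{larson}, and {\rm PFA}
survives $\omega_2$-closed forcing \cite{KY04}. See
\cite{koenig,goodman} for later uses of regressive trees.

The only earlier proof that we know is the one in \cite{KY}, which has
two stages. The first deals with height $\omega_2$ and levels of size
$\aleph_1$. Branches are coded as functions into $\omega_1$, a branch
is found that oscillates on $\aleph_2$ given sets, and a Namba
condition is thinned until the values of this branch interlace with
the points of a given club. The second stage reduces the general case
to the first by collapsing $\lambda$ to $\omega_2$ and then forcing a
narrow Kurepa-subtree. It depends on the cardinal arithmetic of
{\rm MM} and on the preservation theorem of \cite{larson}.

We dispense with the coding, the oscillation, the interlacing and the
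whole second stage. Well-order $\lambda^+$ branches in type
$\lambda^+$. After Namba forcing on $\lambda$, we add an increasing
$\omega_1$-sequence of these branches in which each limit term is
covered by the earlier terms. Stationary sets are preserved for a
simple reason: one fusion can provide for covering every node while
naming only $\lambda$ branches, and then {\em any} later branch can
serve as the limit term. For $\lambda\geq\omega_2$ the proof quotes
nothing beyond basic forcing, open determinacy and Fodor's lemma. The
case $\lambda=\omega_1$ is classical and is disposed of as in
\cite{KY}.

The plan of following Namba forcing by a club-shooting poset, in order
to reflect to a level of cofinality $\omega$, is due to K\"onig and
Yoshinobu. The two lemmas of Section \ref{thin} are standard Namba
technique (see \cite{bukovsky,namba} and \cite[Chapter XI]{shelah}),
and we include their proofs. The game used there is a stripped-down
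form of the one in \cite[Lemma 10]{KY}. Fusion through a two-step
iteration appears, for instance, in \cite{levine}. The closing use of
Fodor's lemma is the familiar one behind Stone's
non-$\sigma$-discrete metric space \cite{stone} and the easy direction
of \cite[Lemma 4]{KY}. Our contribution is the poset of Section
\ref{cover} and the counting argument in Lemma \ref{ssp}.

\smallskip
We fix some notation. {\rm MM} says that if a poset preserves
stationary subsets of $\omega_1$, then any $\aleph_1$ of its dense
subsets are met by one filter \cite{FMS}. A {\em branch} of $T$ is a
downward closed chain $b$ that meets every level, and $b(\alpha)$ is
its node on level $\alpha$. A nonempty tree $U\sub A^{<\omega}$ is
{\em $\lambda$-branching} if each of its nodes has exactly $\lambda$
immediate successors.

{\em Namba forcing} $\Nm$ consists of the nonempty trees
$t\sub\lambda^{<\omega}$ in which every node has either one or
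$\lambda$ immediate successors, and every node extends to a {\em
splitting} node, i.e.\ one of the second kind. The order is inclusion.
The {\em trunk} of $t$ is its least splitting node, and $t[u]$ is the
set of nodes of $t$ comparable with $u$. The {\em cones} of $t$ are
the $\lambda$ pairwise incompatible conditions $t[v]$, where $v$ is an
immediate successor of the trunk. By density, the union of the trunks
in a generic filter is an $\omega$-sequence unbounded in $\lambda$.

\section{Fusing and thinning}\label{thin}

In this section and the next, $\lambda\geq\omega_2$ is regular.

\begin{lemma}\label{fusion}
  Let $U\sub A^{<\omega}$ be $\lambda$-branching and let
  $t_s\in\Nm$ $(s\in U)$. Assume that for each $s$ the conditions
  $t_{s\conc a}$ lie below pairwise different cones of $t_s$. Then
  there is $t\leq t_\emptyset$ such that, for any generic $G\ni t$,
  there is an infinite path $\pi\in V[G]$ through $U$ with these
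  properties:
  \begin{itemize}
  \item $t_{\pi\restr n}\in G$ for all $n<\omega$,
  \item the range of $\pi$ is not contained in any
    $Z\in([A]^{<\lambda})^V$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $u_s$ be the trunk of $t_s$, and let $t$ consist of all initial
  segments of the $u_s$ $(s\in U)$. For fixed $s$, the nodes
  $u_{s\conc a}$ properly extend $u_s$ and differ pairwise in the
  first new place. So $t$ is a condition whose splitting nodes are
  exactly the $u_s$. We have $t[u_s]\leq t_s$, because
  $u_r\in t_r\sub t_s$ whenever $r$ extends $s$. In particular
  $t\leq t_\emptyset$.

  Let $t'\leq t$ and $Z\in[A]^{<\lambda}$. The trunk of $t'$ is some
  $u_s$, so $t'$ contains $u_{s\conc a}$ for $\lambda$-many $a$.
  Taking such an $a$ outside $Z$, we get an extension
  $t'[u_{s\conc a}]$ of $t'$ that lies below $t_{s\conc a}$.

  Now let $G\ni t$ be generic. Since different cones are
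  incompatible, $\{s\in U:t_s\in G\}$ is a downward closed chain. By
  the density just shown, its union $\pi$ has an entry outside each
  $Z\in([A]^{<\lambda})^V$. In particular $\pi$ is infinite.
\end{proof}

\begin{lemma}\label{game}
  Let $b$ be a set of size $\lambda$, let
  $h:(b\times\omega_1)^{<\omega}\arr\omega_1$, and let
  $S\sub\omega_1$ be stationary. Then there are $\xi\in S$, an
  increasing sequence $\langle\xi_n:n<\omega\rangle$ with limit $\xi$,
  and a $\lambda$-branching $U\sub(b\times\omega_1)^{<\omega}$ such
  that each $s\in U$ has the form $\langle(x_i,\xi_i):i<n\rangle$ and
  satisfies $h(s)<\xi$.
\end{lemma}
\begin{proof}
  We may assume that $S$ consists of limit ordinals. For each
  $\xi\in S$ fix an increasing sequence
  $\langle\xi_n:n<\omega\rangle$ with limit $\xi$, and consider the
  following game. In round $n$, player I picks $Z_n\in[b]^{<\lambda}$
  and player II answers with $x_n\in b\setm Z_n$. Player II wins if
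  $$h(\langle(x_i,\xi_i):i<n\rangle)<\xi\quad\mbox{for all }n<\omega.$$
  The game is open for I and hence determined.

  Suppose that I has a winning strategy $\sigma_\xi$ for every
  $\xi\in S$. As $\lambda>\omega_1$ is regular, we can recursively
  pick
  $$x_n\in b\setm\bigcup_{\xi\in S}\sigma_\xi(x_0,\dots,x_{n-1}).$$
  The set $Y=\{x_n:n<\omega\}$ is countable, so $h$ maps
  $(Y\times\xi)^{<\omega}$ into $\xi$ for club many $\xi$. For such a
  $\xi$ in $S$ the moves $x_n$ defeat $\sigma_\xi$, which is absurd.

  So II has a winning strategy for some $\xi\in S$. Let $U$ consist of
  the sequences $\langle(x_i,\xi_i):i<n\rangle$ that come from finite
  plays following this strategy. If some $s\in U$ of length $n$ had
  fewer than $\lambda$ immediate successors, then I could continue a
  corresponding play with $Z_n=\{x:s\conc(x,\xi_n)\in U\}$, and the
  strategy would have no answer.
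\end{proof}

\section{Covering branches}\label{cover}

Let $T$ be a weak $\lambda$-Kurepa-tree. Take $\lambda^+$ of its
branches, and discard those that pass through a node lying on at most
$\lambda$ of them. At most $\lambda$ branches are lost. We are left
with a set $\B$ of size $\lambda^+$ such that every node of
$X=\bigcup\B$ lies on $\lambda^+$ members of $\B$. Note that
$|X|=\lambda$. Fix a well-ordering $\lhd$ of $\B$ in type $\lambda^+$.

In generic extensions, $\B$, $\lhd$ and $\omega_1$ continue to denote
the ground model objects. A {\em self-covering sequence} is a strictly
$\lhd$-increasing function $q$ from a closed subset of $\omega_1$ into
$\B$ such that
$$q(\xi)\sub\bigcup\{q(\eta):\eta\in\dom(q)\cap\xi\}$$
whenever $\xi\in\dom(q)$ is a limit point of $\dom(q)$. In $V^{\Nm}$,
let $\QQ$ be the set of self-covering sequences whose domain is
bounded in $\omega_1$, ordered by end-extension. Our poset is
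$$\PP=\Nm*\dot{\QQ}.$$
A condition $(t,\dot q)$ {\em ends in} $(\gamma,c)$ if $t$ forces that
$\gamma=\max\dom(\dot q)$ and $\dot q(\gamma)=c$.

\begin{remark}\label{extend}
  Given $x\in X$ and $\zeta<\omega_1$, every condition in $\PP$ has an
  extension that ends in some $(\gamma,c)$ with $\gamma>\zeta$ and
  $x\in c$.
\end{remark}

Indeed, shrink $t$ to decide whether $\dot q$ is empty and, if not,
what its last pair is. Then append a pair $(\gamma,c)$ as required
that is larger in both coordinates. This is possible because the
branches through $x$ are $\lhd$-unbounded.

\begin{lemma}\label{ssp}
  $\PP$ preserves stationary subsets of $\omega_1$.
\end{lemma}
\begin{proof}
  Let $S\sub\omega_1$ be stationary, let $\dot C$ name a closed
  unbounded subset of $\omega_1$, and let $p\in\PP$. We find an
  extension of $p$ that forces $\dot C\cap S\neq\emptyset$. (This also
  shows that $\omega_1$ is not collapsed, since a cofinal
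  $\omega$-sequence of successor ordinals would be a club missing the
  limit ordinals.)

  Put $A=X\times\omega_1$. By recursion on $s\in A^{<\omega}$ we
  choose conditions $p_s=(t_s,\dot q_s)\leq p$, each ending in some
  pair $(\gamma_s,c_s)$, such that
  \begin{enumerate}
  \item $p_{s\conc a}\leq p_s$, and the $t_{s\conc a}$ $(a\in A)$ lie
    below pairwise different cones of $t_s$,\label{cones}
  \item if $a=(x,\eta)$, then $x\in c_{s\conc a}$ and $p_{s\conc a}$
    forces that $\dot C$ has a point strictly between $\eta$ and
    $\gamma_{s\conc a}$.\label{task}
  \end{enumerate}
  Remark \ref{extend} provides $p_\emptyset$. Given $p_s$, use
  $|A|=\lambda$ to assign a different cone of $t_s$ to each
  $a=(x,\eta)$. To get $p_{s\conc a}$, replace $t_s$ by this cone,
  extend the condition to force a specific $\zeta>\eta$ into $\dot C$,
  and apply Remark \ref{extend} to $x$ and $\zeta$.

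  We have named at most $\lambda$ branches, so there is $b\in\B$ with
  \begin{equation}\label{above}
    c_s\lhd b\quad\mbox{for all }s\in A^{<\omega}.
  \end{equation}
  Apply Lemma \ref{game} to $b$, $S$ and $h(s)=\gamma_s$. This yields
  $\xi\in S$, $\langle\xi_n:n<\omega\rangle$ and
  $U\sub(b\times\omega_1)^{<\omega}$. Then apply Lemma \ref{fusion} to
  the conditions $t_s$ $(s\in U)$ to get $t\leq t_\emptyset$.

  Let $G\ni t$ be $\Nm$-generic and let
  $\pi=\langle(x_n,\xi_n):n<\omega\rangle$ be the resulting path
  through $U$. By (\ref{cones}), the sequences
  $q_n=\dot q_{\pi\restr n}[G]$ form a descending chain in $\QQ$. We
  check that
  $$q=\bigcup_{n<\omega}q_n\cup\{(\xi,b)\}$$
  is a lower bound for this chain.
  \begin{itemize}
  \item We have $\xi_n<\gamma_{\pi\restr(n+1)}<\xi$ by (\ref{task})
    and the choice of $U$. So $q$ end-extends each $q_n$, its domain
    is closed, and $\xi$ is the only new limit point.
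  \item $q$ is strictly $\lhd$-increasing by (\ref{above}).
  \item The nodes $x_n$ are cofinal in $b$, since the range of $\pi$
    is not contained in $(b\cap T_{<\alpha})\times\xi$ for any
    $\alpha<\lambda$. By (\ref{task}), $x_n$ lies on the branch
    $c_{\pi\restr(n+1)}$, which is a value of $q_{n+1}$. Hence $b$ is
    covered by the earlier values of $q$.
  \end{itemize}

  Back in $V$, let $\dot q$ name this lower bound. Then
  $(t,\dot q)\leq p$, and a generic filter containing $(t,\dot q)$
  contains every $p_{\pi\restr n}$. By (\ref{task}), $(t,\dot q)$
  therefore forces that $\dot C$ has a point between $\xi_n$ and $\xi$
  for each $n$. So it forces $\xi\in\dot C\cap S$.
\end{proof}

\section{Ruling out regressive trees with {\rm MM}}

\begin{thm}\label{main}
  Assume {\rm MM} and let $\lambda$ be any regular uncountable
  cardinal. Then no weak $\lambda$-Kurepa-tree is
  $\omega_1$-regressive.
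\end{thm}
\begin{proof}
  Baumgartner \cite{baumgartner} showed that under {\rm PFA} a tree of
  height and size $\omega_1$ has at most $\aleph_1$ branches, which
  settles $\lambda=\omega_1$.\footnote{Alternatively, use the theorem
  of \cite{FMS} that under {\rm MM} there are no $\aleph_2$ stationary
  subsets of $\omega_1$ with pairwise nonstationary intersections. By
  Fodor's lemma, for each branch $b$ the node $f_\delta(b(\delta))$
  has a constant value $x_b$ for $\delta$ in some stationary set
  $S_b$. Some $\aleph_2$ branches share the same $x_b$. Each
  $f_\delta$ is injective, so their sets $S_b$ have pairwise bounded
  intersections.}
  So let $\lambda\geq\omega_2$, suppose that $T$ is an
  $\omega_1$-regressive weak $\lambda$-Kurepa-tree, and take $\B$ and
  $\PP$ as in Section \ref{cover}.

  In $V^{\PP}$, the union of the $\QQ$-generic filter is a
  self-covering sequence, and its domain is club in $\omega_1$ by
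  Remark \ref{extend}. List its values in increasing order as
  $\langle b_\xi:\xi<\omega_1\rangle$, and let
  $\langle\delta_n:n<\omega\rangle$ be increasing and cofinal in
  $\lambda$. Then
  \begin{enumerate}
  \item[(a)] for all $\eta<\xi<\omega_1$ there is $n$ with
    $b_\eta(\delta_n)\neq b_\xi(\delta_n)$,
  \item[(b)] for all limit $\xi<\omega_1$ and all $n$ there is
    $\eta<\xi$ with $b_\eta(\delta_n)=b_\xi(\delta_n)$.
  \end{enumerate}
  Fix names for the $\delta_n$, the $b_\xi$, and the witnesses in (a)
  and (b). These are $\aleph_1$ names for ground model objects, so by
  Lemma \ref{ssp} and {\rm MM} some filter on $\PP$ decides all of
  them. Any finitely many of these decisions are made by a single
  condition. Thus we obtain, in $V$, increasing ordinals
  $\delta_n<\lambda$ and branches $b_\xi\in\B$ that satisfy (a) and
  (b).

  Now $\delta=\sup_n\delta_n$ is below $\lambda$ and has cofinality
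  $\omega$, so $f_\delta$ is defined. There is an $n$ such that
  $$f_\delta(b_\xi(\delta))\leq_T b_\xi(\delta_n)$$
  for stationarily many limit $\xi<\omega_1$. By Fodor's lemma, two of
  these ordinals, say $\xi$ and $\xi'$, have the same witness $\eta$
  in (b) for this $n$. The nodes $b_\xi(\delta)$ and
  $b_{\xi'}(\delta)$ are distinct by (a). But both lie above
  $b_\eta(\delta_n)$, while both of their images under $f_\delta$ lie
  at or below $b_\eta(\delta_n)$. This contradicts the defining
  property of $f_\delta$.
\end{proof}

For each regular uncountable $\lambda$, \cite[Theorem 5]{KY} provides
a $\lambda$-closed forcing that adds an $\omega_1$-regressive
$\lambda$-Kurepa-tree. So we recover the consequence drawn there:

\begin{corollary}[K\"onig--Yoshinobu]
  For every regular uncountable $\lambda$, {\rm MM} fails in some
  $\lambda$-closed forcing extension.
\end{corollary}

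\begin{thebibliography}{99}

\bibitem{baumgartner}
J.~E. Baumgartner, {\em Applications of the proper forcing axiom}, in:
Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem{bukovsky}
L.~Bukovsk\'y, {\em Changing cofinality of $\aleph_2$}, in: Set Theory
and Hierarchy Theory, Lecture Notes in Math. 537, Springer, 1976,
37--49.

\bibitem{FMS}
M.~Foreman, M.~Magidor and S.~Shelah, {\em Martin's Maximum, saturated
ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127
(1988), 1--47.

\bibitem{goodman}
B.~Goodman, {\em $\Sigma_n$-correct forcing axioms}, arXiv:2405.09674.

\bibitem{koenig}
B.~K\"onig, {\em Forcing indestructibility of set-theoretic axioms},
arXiv:math/0605129.

\bibitem{KY04}
B.~K\"onig and Y.~Yoshinobu, {\em Fragments of Martin's Maximum in
generic extensions}, Math. Log. Q. 50 (2004), 297--302.

\bibitem{KY}
B.~K\"onig and Y.~Yoshinobu, {\em Kurepa-trees and Namba forcing},
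arXiv:math/0605130 (2006). All references are to this version.

\bibitem{larson}
P.~Larson, {\em Separating stationary reflection principles},
J. Symbolic Logic 65 (2000), 247--258.

\bibitem{levine}
M.~Levine, {\em Classical Namba forcing can have the weak countable
approximation property}, arXiv:2312.14083.

\bibitem{namba}
K.~Namba, {\em Independence proof of
$(\omega,\omega_\alpha)$-distributive law in complete Boolean
algebras}, Comment. Math. Univ. St. Paul. 19 (1971), 1--12.

\bibitem{shelah}
S.~Shelah, {\em Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{stone}
A.~H. Stone, {\em On $\sigma$-discreteness and Borel isomorphism},
Amer. J. Math. 85 (1963), 655--666.

\end{thebibliography}

\end{document}
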